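\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\diag}{\mathrm{diag}}

\title{A Short Proof of the Classification of Irreducible Restrictions for $Sp_6(2^a)$ in Cross Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schaeffer Fry determined which representations of $Sp_6(q)$, $q\geq4$ even, in characteristic $\ell\neq2$ stay irreducible on a proper subgroup. We give a short proof of her theorem, based on the action of transvections. It uses no decomposition matrices, no character table of $Sp_6(q)$ or $G_2(q)$, and no computer calculation.
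\end{abstract}

\section{Introduction}

A primitive action of a finite group amounts to a conjugacy class of maximal subgroups. For the finite classical groups, the search for these subgroups is organized by Aschbacher's theorem \cite{Asch}: outside the geometric families, a maximal subgroup is almost quasisimple and absolutely irreducible on the natural module. Such a candidate may fail to be maximal because a larger group of the same kind acts on the same module. The Aschbacher--Scott program therefore poses the following question.

\begin{problem}\label{prob}
Given an almost quasisimple group $G$ and an algebraically closed field $\F$ of characteristic $\ell\geq0$, find the $\F G$-modules $V$ with $\dim V>1$ and the proper subgroups $H$ for which $V|_H$ is irreducible.
\end{problem}

For groups of Lie type in cross characteristic, Problem \ref{prob} has been solved for ${}^3D_4(q)$ by Nguyen and Tiep \cite{NT}, for $G_2(q)$ and the Suzuki and small Ree groups by Nguyen \cite{Ng}, for ${}^2F_4(q)$ by Himstedt, Nguyen and Tiep \cite{HNT}, and for the linear groups by Kleshchev and Tiep \cite{KT}. The work of Seitz \cite{Seitz} singles out $Sp_6(2^a)$ as a case of particular interest, and Schaeffer Fry \cite{SF} settled it.

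Here we reprove the main theorem of \cite{SF}. In the statement, $P_3$ is the stabilizer of a totally isotropic $3$-space, and the characters are the Weil characters of Table \ref{tab:weil}. A hat denotes restriction to $\ell$-regular elements.

\begin{theorem}[Schaeffer Fry]\label{thm:main}
Let $G=Sp_6(q)$ with $q\geq4$ even, and let $\ell\neq2$. Let $V$ be an $\F G$-module with $\dim V>1$, and let $H$ be a proper subgroup of $G$. Then $V|_H$ is irreducible if and only if, up to conjugacy in $G$, one of the following holds.
\begin{enumerate}
\item $P_3'\leq H\leq P_3$, and $V$ affords $\wh\alpha_3$.
\item $H=G_2(q)$, and $V$ affords one of
\begin{itemize}
\item $\wh\rho_3^1-1$ if $\ell\mid q^2+q+1$, and $\wh\rho_3^1$ otherwise;
\item $\wh\tau_3^i$, where $1\leq i\leq((q-1)_{\ell'}-1)/2$;
\item $\wh\alpha_3$;
\item $\wh\zeta_3^i$, where $1\leq i\leq((q+1)_{\ell'}-1)/2$.
\end{itemize}
\end{enumerate}
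\end{theorem}

The proof in \cite{SF}, the only one we know of, first classifies the Brauer characters of small degree, using White's decomposition matrices and the Bonnaf\'e--Rouquier theorem. It then computes the fusion of $G_2(q)$ in $G$ from the generic character tables of the two groups. It also uses the decomposition matrices of $G_2(q)$, the main theorem of \cite{Ng}, and calculations in GAP and CHEVIE. Three arguments replace all of this.
\begin{itemize}
\item A sum of transvections over an $H$-orbit acts on $V$ as a scalar. This forces the $H$-orbits on vectors to be closed under scalar multiplication, which excludes the orthogonal and subfield subgroups at once (Proposition \ref{prop:orbits}).
\item The weights of the unipotent radical of $P_3$ are ternary quadratic forms. If a form of rank $3$ occurs in $V$, then a parabolic subgroup of $G_2(q)$ stabilizes a subspace too small to generate $V$ (Proposition \ref{prop:rank3}). If none occurs, then $V$ is a Weil module (Proposition \ref{prop:weil}).
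\item For three of the four families in part (2), every $G_2(q)$-submodule can be shown directly to be stable under a transvection (Lemma \ref{lem:criterion}). The fourth family consists of induced modules and is easy.
\end{itemize}

We quote the known subgroup lists (Theorem \ref{thm:lists}) and the Guralnick--Tiep description of the Weil modules (Theorem \ref{thm:GT}), on which \cite{SF} also relies. We use no result of \cite{SF}, and we do not treat its other theorems, which concern small degrees, $Sp_4(q)$, and $q=2$.

Several ideas are borrowed. Sorting modules by the rank of their weights goes back to Howe \cite{Howe}; we use the version of \cite{GT}, as does \cite{SF}. Mapping a permutation module into $\mathrm{End}(V)$ is a method of Saxl \cite{Saxl}, developed in \cite{BK} and \cite[Lemma 3.1]{KT}. The irreducibility of $\wh\tau_3^i$ on $G_2(q)$ is due to Kleshchev and Tiep \cite{KT}. Our treatment of $P_1$, and the outline of the descent inside $P_3$, follow \cite{SF}.

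Section \ref{sec:prelim} fixes notation, and Section \ref{sec:rank} identifies the modules without forms of rank $3$. Section \ref{sec:reduction} reduces Theorem \ref{thm:main} to subgroups of $G_2(q)$ and of $P_3$, which are treated in Sections \ref{sec:G2} and \ref{sec:P3}.

\section{Some Preliminary Facts}\label{sec:prelim}

Throughout, $q\geq4$ is even and $W=\F_q^6$ has symplectic basis $e_1,e_2,e_3,f_1,f_2,f_3$. We let $G=Sp(W)$, and $V$ is an irreducible $\F G$-module with $\dim V>1$. Since $G$ is simple, $V$ is faithful. \emph{Points}, \emph{lines} and \emph{planes} are totally isotropic subspaces of dimension $1$, $2$ and $3$, and $P_j$ is the stabilizer of $\langle e_1,\dots,e_j\rangle$.

For a $2$-subgroup $X$, the element $\pi(X)=|X|^{-1}\sum_{x\in X}x$ projects $V$ onto the fixed space $V^X$. We write $\mathfrak m(H)$ for the largest degree of a complex irreducible character of $H$. If $V|_H$ is irreducible, then $\dim V\leq\mathfrak m(H)\leq\sqrt{|H|}$.

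\begin{theorem}\label{thm:lists}
Let $q\geq4$ be even.
\begin{enumerate}
\item[(a)] \textup{\cite[Tables 8.28, 8.29]{BHR}} Up to conjugacy, the maximal subgroups of $G$ are among $P_1$, $P_2$, $P_3$, $Sp_2(q)\times Sp_4(q)$, $Sp_2(q)\wr S_3$, $Sp_2(q^3).3$, $O_6^\pm(q)$, $G_2(q)$, and the subfield subgroups $Sp_6(q_0)$.
\item[(b)] \textup{\cite{Coop}} A maximal subgroup of $G_2(q)$ is parabolic, or is one of $SL_3(q).2$, $SU_3(q).2$, $SL_2(q)^2$ and the subfield subgroups $G_2(q_0)$, or is $J_2$ or $L_2(13)$ with $q=4$.
\item[(c)] \textup{(Hering; see \cite[Proposition 3.3]{KT})} A subgroup of $GL_3(q)$ that is transitive on $1$-spaces either contains $SL_3(q)$ or lies in a Singer normalizer, of odd order $3(q^3-1)$.
\end{enumerate}
\end{theorem}

\subsection{Transvections and Quadratic Forms}

Let $\psi(c)=(-1)^{\mathrm{Tr}_{\F_q/\F_2}(c)}$, so that $\psi(c^2)=\psi(c)$. For $u,v\in W$ with $u\perp v$, define elements of $G$ by
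\[t_v(w)=w+(w,v)v,\qquad s_{u,v}(w)=w+(w,u)v+(w,v)u.\]
Then $s_{u,v}=t_ut_vt_{u+v}$. For a point $p$ and a line $L$, put $T_p=\{t_v:v\in p\}$ and $X_L=\{s_{u,v}:u,v\in L\}$. These groups are normal in the stabilizers of $p$ and $L$, respectively.

Let $N_p$ be the unipotent radical of the stabilizer of $p=\langle e\rangle$. It is elementary abelian of order $q^5$, is generated by $T_p$ and the $s_{e,w}$ with $w\in p^\perp$, and satisfies
\begin{equation}\label{eq:rel}
s_{e,w}\,s_{e,w'}=s_{e,w+w'}\,t_{ce},\qquad\text{where }c^2=(w,w').
\end{equation}
So the characters of $N_p/T_p$ are the maps $s_{e,w}\mapsto\psi((w,y))$, for $y\in p^\perp/p$. We write $V_{e,y}$ for the corresponding eigenspaces in $V^{T_p}$. Thus $V_{e,0}=V^{N_p}$.

For a plane $U$, the group $Z_U=\langle t_v:v\in U\rangle$ is the unipotent radical of the stabilizer of $U$. The map $t_v\mapsto v\otimes v$ identifies it with the symmetric tensors in $U\otimes U$. Its characters therefore correspond to the quadratic forms $\phi$ on $U$, and $V=\bigoplus_\phi V_\phi$, where
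\[t_v\text{ acts on }V_\phi\text{ as }\psi(\phi(v)),\qquad s_{u,v}\text{ acts on }V_\phi\text{ as }\psi(B_\phi(u,v)).\]
Here $B_\phi$ is the polar form of $\phi$. If $B_\phi\neq0$, its radical is a point, which we call the \emph{radical} of $\phi$. The group $GL(U)$ has five orbits on forms:
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
Type & Description & Number of forms\\
\hline
$0$ & $\phi=0$ & $1$\\
$1$ & the square of a nonzero linear form & $q^3-1$\\
$2^+$ & zero on the radical, hyperbolic modulo it & $q(q+1)(q^3-1)/2$\\
$2^-$ & zero on the radical, anisotropic modulo it & $d:=q(q-1)(q^3-1)/2$\\
$3$ & nonzero on the radical & $q^2(q-1)(q^3-1)$\\
\hline
\end{tabular}
\end{center}
The number in the type is the \emph{rank}. The dimension of $V_\phi$ depends only on the type, and we denote it by $m_0,m_1,m_+,m_-,m_3$, respectively. A form \emph{occurs} in $V$ if $V_\phi\neq0$, and it occurs in a vector if that vector has a nonzero component in $V_\phi$.

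\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Some form of rank at least $2$ occurs in $V$. Hence $\dim V\geq d$.
\item[(b)] Every character of $T_p$ occurs in $V$, and $0\neq V^{X_L}\neq V$.
\item[(c)] Some form of rank at most $2$ occurs in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $X_L$ acts nontrivially, some $\phi$ with $B_\phi\neq0$ occurs. This gives (a). Such a $\phi$ takes every value of $\F_q$ on $U\setminus\{0\}$, and $B_\phi$ vanishes on the lines through its radical. As $G$ is transitive on nonzero vectors and on lines, (b) follows.

By (b), some $V_{e,y}$ is nonzero. Choose a plane $U$ containing $e$ and $y$. A form occurring in a vector of $V_{e,y}$ has $\phi(e)=0$ and $B_\phi(e,U)=0$, so its rank is not $3$.
\end{proof}

\section{Representations of $Sp_6(q)$ of Rank Two}\label{sec:rank}

In this section we show that the modules with $m_3=0$ are the Weil modules.

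\subsection{The Weil Characters}

We recall these from \cite{GT}, dropping the subscript $3$. Let $\sigma$ be a faithful complex character of $\F_q^\times$, viewed as a character of $P_1$. Let $\xi\in\F_{q^2}^\times$ and $\tilde\xi\in\mathbb C^\times$ have order $q+1$. Then $\tau^i$ is induced from $\sigma^i$, the permutation character on points is $1+\rho^1+\rho^2$, and
\begin{equation}\label{eq:zeta}
\zeta^i(g)=\frac1{q+1}\sum_{j=0}^q\tilde\xi^{ij}(-q)^{\dim\ker(g-\xi^j)},\qquad\zeta^0=\alpha+\beta,
\end{equation}
with kernels taken in $W\otimes\F_{q^2}$. The ranges of $i$ in Table \ref{tab:weil} are those of Theorem \ref{thm:main}. If $\ell=0$, nothing is subtracted and $n_{\ell'}=n$.

\begin{table}[ht]
\centering
\caption{Weil Characters of $Sp_6(q)$}\label{tab:weil}
\begin{tabular}{|c|c|l|c|}
\hline
 & Degree & Weil Brauer character & $(m_0,m_1,m_+,m_-)$\\
\hline
$\rho^1$ & $q(q+1)(q^3+1)/2$ & $\wh\rho^1$, minus $1$ if $\ell\mid q^2+q+1$ & $(q^2+q,\,0,\,1,\,0)$\\
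$\rho^2$ & $q(q^2+1)(q^2+q+1)/2$ & $\wh\rho^2$, minus $1$ if $\ell\mid q^3+1$ & $(q^2+q+1,\,1,\,1,\,0)$\\
$\tau^i$ & $(q^6-1)/(q-1)$ & $\wh\tau^i$ & $(2q^2+2q+2,\,1,\,2,\,0)$\\
$\alpha$ & $d$ & $\wh\alpha$ & $(0,\,0,\,0,\,1)$\\
$\beta$ & $q(q^2+1)(q^2-q+1)/2$ & $\wh\beta$, minus $1$ if $\ell\mid q+1$ & $(1,\,1,\,0,\,1)$\\
$\zeta^i$ & $(q^6-1)/(q+1)$ & $\wh\zeta^i$ & $(0,\,1,\,0,\,2)$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}[{Guralnick--Tiep \cite[Table I and Theorem 1.2]{GT}}]\label{thm:GT}
The Weil Brauer characters in Table \ref{tab:weil} are irreducible. If, for some sign $\epsilon$, only forms of types $0$, $1$ and $2^\epsilon$ occur in $V$ (property $\mathcal W_2^\epsilon$), then $V$ affords one of them.
\end{theorem}

\begin{lemma}\label{lem:mult}
The complex Weil characters have $m_3=0$, and their other multiplicities are those in Table \ref{tab:weil}. Subtracting the trivial character changes only $m_0$, by one.
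\end{lemma}
\begin{proof}
Let $\nu$ be a nondegenerate quadratic form of sign $\epsilon$ on $\F_q^2$. Let $\omega_\epsilon$ be the sum of the characters of $Z_U$ attached to the forms $\nu\circ\lambda$, as $\lambda$ runs over $\mathrm{Hom}(U,\F_q^2)$. Counting the maps $\lambda$ shows that $\omega_+$ has multiplicities $(2q^3-1,\,q-1,\,2q-2,\,0)$, that $\omega_-$ has multiplicities $(1,\,q+1,\,0,\,2q+2)$, and that both have $m_3=0$.

An element $z\in Z_U$ is either $s_{u,v}$ with $u,v$ independent, or $t_{v_1}\cdots t_{v_k}$ with the $v_j$ independent. In the first case $\omega_\epsilon(z)=q^4$. In the second, $\omega_\epsilon(z)=q^{6-2k}(\epsilon q)^k$, because $\sum_x\psi(\nu(x))=\epsilon q$. So $\omega_\epsilon(z)=(\epsilon q)^{\dim\ker(z-1)}$, and on $Z_U$ we have
\[\tau^i=1+\rho^1+\rho^2=\frac{\omega_+-1}{q-1},\qquad\zeta^i=\alpha+\beta-1=\frac{\omega_--1}{q+1}.\]
This gives the rows for $\tau^i$ and $\zeta^i$. By Lemma \ref{lem:basic}(a), each of $\rho^1,\rho^2,\alpha,\beta$ contains an orbit of rank $2$, necessarily once. The remaining entries follow, since $\alpha(1)=d$ and $\rho^1(1)$ exceeds the number of forms of type $2^+$ by $q^2+q<q^3-1$.
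\end{proof}

\subsection{Modules with $m_3=0$}

\begin{lemma}\label{lem:fixed}
Suppose that $m_3=0$, and let $p=\langle e\rangle$ be a point.
\begin{enumerate}
\item[(a)] If $L=\langle e,y\rangle$ is a line, then $t_r$ acts trivially on $V_{e,y}$ for all $r\in L^\perp$. In particular, $V_{e,y}\subseteq V^{Z_U}$ for every plane $U\supset L$.
\item[(b)] If $\phi$ has rank $2$ and radical $p$, then $N_p$ acts trivially on $V_\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $v\in V_{e,y}$ and $r\in L^\perp\setminus L$. Choose a plane $U$ containing $e$ and $r$ but not $y$. A form $\phi$ on $U$ occurring in $v$ has $\phi(e)=0$, and $B_\phi(e,w)=(w,y)$ for $w\in U$. So its radical is a point of $U\cap y^\perp=\langle e,r\rangle$ other than $p$. As $m_3=0$, the form $\phi$ vanishes on that point, and hence on all of $\langle e,r\rangle$. Thus $t_rv=v$.

Now take a plane $U\supset L$. We have shown that the forms occurring in $v$ vanish on $U\setminus L$. Since $q>2$, they are zero. This covers $r\in L$.

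(b) Let $U$ be the plane carrying $\phi$. The group $N_p$ acts trivially on $U/p$, so it preserves $V_\phi$. The subgroup $T_p$ and the $s_{e,w}$ with $w\in U$ act trivially on $V_\phi$. So $V_\phi$ is the sum of its intersections with the $V_{e,y}$ for $y\in U/p$. By (a), only $y=0$ contributes.
\end{proof}

\begin{proposition}\label{prop:weil}
If $m_3=0$, then $V$ affords a Weil Brauer character.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:GT}, it suffices to show that $m_+$ and $m_-$ are not both positive. Suppose they are. A form of type $2^+$ has a zero $e$ outside its radical, so $V^{T_p}\neq V^{N_p}$ for $p=\langle e\rangle$. Hence $V_{e,y}\neq0$ for some $y\notin p$, and the translates of this subspace span $V$. Since $m_->0$, there are a line $M$ and an anisotropic form $\mu$ on $M$ such that the character $t_x\mapsto\psi(\mu(x))$ of $\langle t_x:x\in M\rangle$ occurs in $V$. Let $\pi_\mu$ be the idempotent of this character.

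By Lemma \ref{lem:fixed}(a), there are a line $L$ and a vector $v$, fixed by all $t_r$ with $r\in L^\perp$, such that $v'=\pi_\mu v\neq0$. Put $J=L^\perp\cap M^\perp$. For $r\in J$, the element $t_r$ commutes with $\pi_\mu$ and so fixes $v'$. As $\mu$ is anisotropic, it follows that $J\cap M=0$. Since $\dim J\geq2$, the space $J$ is a complement to $M$ in $M^\perp$, and is therefore nondegenerate.

Let $0\neq r\in J$. A form on the plane $M+\langle r\rangle$ occurring in $v'$ extends $\mu$ and vanishes at $r$. As $m_3=0$, it has type $2^-$ and radical $\langle r\rangle$. Thus $s_{x,r}$ fixes $v'$ for all $x\in M$ and $r\in J$. By \eqref{eq:rel}, so does every $t_x$ with $x\in M$. This contradicts $\mu\neq0$.
\end{proof}

\section{A First Reduction}\label{sec:reduction}

We now eliminate every maximal subgroup except $G_2(q)$ and $P_3$. For a function $F\colon W\to\F$, put
\[\Phi(F)=\sum_{v\in W}F(v)\,t_v\in\mathrm{End}(V).\]
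For a subset $J\subseteq W$, we write $\Phi(J)$ for the image of its characteristic function. Since $gt_vg^{-1}=t_{gv}$, the map $\Phi$ is $G$-equivariant. So if $V|_H$ is irreducible and $F$ is $H$-invariant, then $\Phi(F)$ is a scalar by Schur's lemma, and $\Phi(gF)$ is the same scalar for all $g\in G$.

\begin{proposition}\label{prop:orbits}
If $V|_H$ is irreducible, then every $H$-orbit on $W$ is closed under multiplication by $\F_q^\times$.
\end{proposition}
\begin{proof}
Let $\mathcal M$ be the span of the $G$-translates of the $H$-invariant functions. It is stable under $G$ and under the scalar maps of $W$, and $\Phi(\mathcal M)$ consists of scalars. Let $F$ be the characteristic function of the orbit of a nonzero vector, which we may take to be $e_1$. Put $p=\langle e_1\rangle$ and let $c\in\F_q^\times$.

The $N_p$-orbits on $W$ are the single vectors of $p$, the cosets of $p$ in $p^\perp\setminus p$, and the cosets of $p^\perp$ in $W\setminus p^\perp$. Let $h\in G$ multiply $e_1$ by $c$ and $f_1$ by $c^{-1}$, and fix the other basis vectors. Let $h'\in GL(W)$ be $h$ followed by multiplication by $c$. Then $h$ fixes each orbit of the second kind, $h'$ fixes each orbit of the third kind, and $hh'=h'h$. Hence
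\[F_1=(h-1)(h'-1)\,\pi(N_p)F\in\mathcal M\]
is supported on $p$. There it equals $(h-1)(h^2-1)(F|_p)$, and so $F_1(0)=0$.

By Lemma \ref{lem:basic}(b), the elements of $T_p$ are linearly independent in $\mathrm{End}(V)$. As $\Phi(F_1)$ is a scalar, we get $F_1=0$. Now $h$ has odd order and $\ell\neq2$, so $h+1$ is invertible. Therefore $(h-1)^2(F|_p)=0$, which gives
\[F(ce_1)+F(c^{-1}e_1)=2F(e_1)=2.\]
Both terms on the left are $0$ or $1$, and $\ell\neq2$. So $F(ce_1)=1$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
If $H$ stabilizes a nondegenerate $2$-space, then $V|_H$ is reducible.
\end{lemma}
\begin{proof}
Otherwise $\Phi(J)$ is one and the same scalar $\kappa$ for all nondegenerate $2$-spaces $J$. Let $L$ be a line and $r$ a point of $L$, and choose a $3$-space $M\supset L$ with radical $r$. If $p\neq r$ is a point of $L$, then the $2$-subspaces of $M$ through $p$ are $L$ and $q$ nondegenerate ones. Summing over them gives
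\[\Phi(M)+q\,\Phi(p)=\Phi(L)+q\kappa.\]
So $\Phi(p)=q\,\pi(T_p)$ does not depend on $p$. As $r$ was arbitrary, $V^{T_p}$ is the same for all points of $L$. Any two points of $W$ are perpendicular to a common point, so $V^{T_p}$ is $G$-invariant. This contradicts Lemma \ref{lem:basic}(b).
\end{proof}

\begin{theorem}[Reduction Theorem]\label{thm:reduction}
If $H$ is maximal in $G$ and $V|_H$ is irreducible, then $H$ is conjugate to $G_2(q)$ or $P_3$.
\end{theorem}
\begin{proof}
We go through Theorem \ref{thm:lists}(a). The groups $P_1$ and $P_2$ stabilize subspaces $V^{T_p}$ and $V^{X_L}$, which are proper and nonzero by Lemma \ref{lem:basic}(b). Lemma \ref{lem:nondeg} excludes $Sp_2(q)\times Sp_4(q)$. Proposition \ref{prop:orbits} excludes $O_6^\pm(q)$, since $q>2$ and the orbit of a nonsingular vector contains no other multiple of it. The same proposition excludes $Sp_6(q_0)$, which stabilizes $\F_{q_0}^6$.

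The last two groups have $\mathfrak m(H)<d$. By Clifford theory, $\mathfrak m(Sp_2(q^3).3)\leq3(q^3+1)<d$, and $\mathfrak m(Sp_2(q)\wr S_3)\leq6(q+1)^3<d$ for $q\geq8$. The character degrees of $Sp_2(4)$ are $1,3,3,4,5$. So $\mathfrak m(Sp_2(4)\wr S_3)\leq\max(6\cdot5\cdot4\cdot3,\;3\cdot5^3)=375$, while $d=378$.
\end{proof}

\section{Restrictions of Irreducible Modules of $Sp_6(q)$ to $G_2(q)$}\label{sec:G2}

This section establishes part (2) of Theorem \ref{thm:main}. Write $K=G_2(q)$.

\subsection{The Stabilizer of a Point in $G_2(q)$}

The $K$-module $W$ is the $7$-dimensional module modulo its zero weight space (see \cite[\S4.3]{Wilson}). Let $a$ and $b$ be the short and long simple roots. We give $e_1,e_2,e_3$ the weights $2a+b$, $a+b$, $a$, and the $f_j$ the opposite weights. The positive root elements are then
\begin{align*}
x_a(c)&=s_{ce_1,f_2}\,t_{ce_3},&x_{a+b}(c)&=s_{ce_1,f_3}\,t_{ce_2},&x_{2a+b}(c)&=s_{ce_2,e_3}\,t_{ce_1},\\
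x_b(c)&=s_{ce_2,f_3},&x_{3a+b}(c)&=s_{ce_1,e_3},&x_{3a+2b}(c)&=s_{ce_1,e_2}.
\end{align*}
From now on $p=\langle e_1\rangle$, $U=\langle e_1,e_2,e_3\rangle$, $N=N_p$ and $Z=Z_U$, and $u_1,u_2,u_3$ are the coordinates on $U$.

The two maximal parabolic subgroups of $K$ stabilize $p$ and $\langle e_1,e_2\rangle$. The stabilizer of $p$ is $P=R\rtimes D$, of index $(q^6-1)/(q-1)$. Here $R$ is generated by the five root groups above other than $x_b$. The group $D\cong GL_2(q)$ acts on $U$ by the matrices $\diag(\det g,g)$, and dually on $\langle f_1,f_2,f_3\rangle$. In particular, $K$ is transitive on nonzero vectors. The following facts are read off from the root elements.
\begin{enumerate}
\item[(i)] $Y=\{s_{e_1,w}:w\in U\}$ and $A=R\cap Z=Y\cdot\{x_{2a+b}(c):c\in\F_q\}$ are normal in $P$.
\item[(ii)] $R/A$ acts on $U$ as the group of the $q^2$ maps $u\mapsto u+\lambda(u_2,u_3)e_1$ with $\lambda$ linear.
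\item[(iii)] $RZ=RN=NZ$.
\item[(iv)] The character of $\phi$ is trivial on $Y$ if and only if $B_\phi(e_1,U)=0$. It is trivial on $A$ if and only if, in addition, $\phi(e_1)=B_\phi(e_2,e_3)^2$.
\end{enumerate}
For (iv), note that $x_{2a+b}(c)$ acts on $V_\phi$ as $\psi\bigl(c^2(\phi(e_1)+B_\phi(e_2,e_3)^2)\bigr)$.

\subsection{The Reducible Restrictions}

\begin{proposition}\label{prop:rank3}
If $m_3>0$, then $V|_K$ is reducible.
\end{proposition}
\begin{proof}
By (iv), the forms with $B_\phi\neq0$ whose characters are trivial on $A$ are
\[c^2u_1^2+c\,u_2u_3+c'u_2^2+c''u_3^2\qquad(c\in\F_q^\times,\ c',c''\in\F_q).\]
They have rank $3$, and $P$ permutes them. Let $M$ be the sum of the corresponding spaces $V_\phi$, and let $C$ be the center of $D$. The group $C$ acts regularly on the values of $c$. By (ii), $R/A$ acts regularly on the pairs $(c',c'')$ for fixed $c$. So $RC/A$ permutes the summands of $M$ regularly, and the fixed space $M^{RC}$ has dimension $m_3$. It is stable under $P$, because $RC\lhd P$.

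If $V|_K$ were irreducible, the $[K:P]$ translates of $M^{RC}$ would span $V$. Then
\[q^2(q-1)(q^3-1)\,m_3\leq\dim V\leq\frac{q^6-1}{q-1}\,m_3,\]
so $q^2(q-1)^2\leq q^3+1$. This is false for $q\geq4$.
\end{proof}

\begin{proposition}\label{prop:rho2beta}
The Weil Brauer characters arising from $\rho^2$ and $\beta$ are reducible on $K$.
\end{proposition}
\begin{proof}
Let $\chi$ be $\rho^2$ or $\beta$. Its degree is divisible by $q^2+1$, which is prime to $|K|=q^6(q^2-1)(q^6-1)$. So $\chi|_K$ is reducible. As $K$ is perfect, the Brauer character can be irreducible on $K$ only if $\chi|_K=1+\theta$ with $\theta$ irreducible.

This is impossible for $\rho^2$, since $K$ is transitive on points. For $\beta$ it gives $\theta(1)=(q^3-1)k$, where $k=(q^2-q+2)/2>1$. But $k$ is odd and prime to $q-1$, $q+1$ and $q^2-q+1$, so $\theta(1)$ does not divide $|K|$.
\end{proof}

\subsection{The Irreducible Restrictions}

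Suppose that $m_3=0$. Let $V_{\leq1}$ be the sum of the $V_\phi$ with $\phi$ of rank at most $1$. For a point $r$ of $U$, let $V(r)$ be the sum of the $V_\phi$ with $\phi$ of rank $2$ and radical $r$. Let $E$ be the sum of the $V_\phi$ with $\phi$ of rank $1$ and $\phi(e_1)\neq0$. By (iv),
\begin{equation}\label{eq:dec}
V=V_{\leq1}\oplus\bigoplus_{r\subset U}V(r),\qquad V^Y=V_{\leq1}\oplus V(p),\qquad V_{\leq1}=V^A\oplus E.
\end{equation}

\begin{lemma}\label{lem:criterion}
Suppose that $m_3=0$. If $S$ is a $K$-submodule of $V$ with $\pi(N)S\subseteq S$, then $S=0$ or $S=V$.
\end{lemma}
\begin{proof}
Since $K$ is transitive on points, $S$ is stable under every $\pi(N_r)$. Let $r\subset U$. By Lemma \ref{lem:fixed}(b), $\pi(N_r)$ is the identity on $V(r)$. It kills $V(r')$ for $r'\neq r$, since the subgroup $\{s_{x,w}:x\in r,\,w\in U\}$ of $N_r$ fixes no nonzero vector there. It preserves $V_{\leq1}$, since $N_r$ stabilizes $U$.

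By \eqref{eq:dec}, it follows that $\pi(N_r)(1-\pi(Y))$ is the projection onto $V(r)$ for $r\neq p$, and that $\pi(Y)-\pi(N)$ maps $V$ into $V_{\leq1}$. These operators preserve $S$, and together with $\pi(N)$ they sum to $1$. Therefore $S$ is the sum of its intersections with $V^N$, with $V_{\leq1}$, and with the $V(r)$ for $r\neq p$.

On each of these spaces, $t=t_{e_1}$ acts as some element of $K$. On $V^N$ it acts trivially. By (i), $A$ contains $t\,s_{u,v}$ for all $u\in e_2+p$ and $v\in e_3+p$. Each such $s_{u,v}$ is trivial on $V_{\leq1}$, and it is trivial on $V(r)$ if we choose $u,v$ with $r\subset\langle u,v\rangle$. Hence $tS=S$. The $K$-conjugates of $t$ are all the transvections of $G$, and these generate $G$.
\end{proof}

\begin{lemma}\label{lem:zeta}
If $V$ affords $\wh\zeta^i$, then the $P$-modules $V(p)$ and $E$ have no common composition factor.
\end{lemma}
\begin{proof}
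Here $m_1=1$ and $m_-=2$. Let $\phi$ have type $2^-$ and radical $p$. Its stabilizer $O$ in $D$ is dihedral of order $2(q+1)$. We first show that $O$ is irreducible on $V_\phi$.

Let $g\in O$ have order $n=(q+1)_{\ell'}$. The range of $i$ forces $n\geq3$. The eigenvalues of $g$ on $W$ are $1,\xi^k,\xi^{-k}$, each twice, where $\xi^k$ has order $n$. So \eqref{eq:zeta} gives
\[\zeta^i(g)=(q-1)(1+\eta+\eta^{-1}),\qquad\text{where }\eta=\tilde\xi^{ik}\neq1.\]
The forms fixed by $g$ are spanned by $\phi$ and $u_1^2$. Those that occur in $V$ are $c\phi$ and $cu_1^2$ with $c\neq0$. The element $g$ lies in the perfect group $D'$, which fixes $u_1^2$, so $g$ is trivial on the one-dimensional spaces $V_{cu_1^2}$. The center of $D$ permutes the spaces $V_{c\phi}$ transitively. Hence the Brauer character of $V_\phi$ has the value $\eta+\eta^{-1}\neq2$ at $g$. Since $g\in O'$, the $O$-module $V_\phi$ cannot have two composition factors of dimension one.

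By (iii) and Lemma \ref{lem:fixed}(b), $R$ acts on the summands $V_\phi$ of $V(p)$ by distinct linear characters. As $D$ permutes these summands transitively, $V(p)$ is an irreducible $P$-module, and it contains a linear character of $R$ with multiplicity $2$.

On the other hand, by (ii), $R/A$ acts regularly on the forms of rank $1$ with a given value $\phi(e_1)\neq0$. Different values give different characters of $A$. So $E|_R$ is a sum of modules induced from distinct linear characters of $A$. By Frobenius reciprocity, it contains each linear character of $R$ at most once.
\end{proof}

\begin{theorem}\label{thm:G2}
The restriction $V|_K$ is irreducible if and only if $V$ affords one of the characters in part (2) of Theorem \ref{thm:main}.
\end{theorem}
\begin{proof}
Necessity follows from Propositions \ref{prop:rank3}, \ref{prop:weil} and \ref{prop:rho2beta}. For sufficiency, let $S\neq0$ be a $K$-submodule of $V$.

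\emph{The characters arising from $\alpha$ and $\rho^1$.} Here $m_1=0$, so $V^Y=V^Z\oplus V(p)$ and $V^A=V^Z$. On $V^Z$ we have $\pi(N)=\pi(R)$ by (iii). On $V(p)$ we have $\pi(N)=1$ and $\pi(A)=\pi(R)=0$. As $Y$ lies in each of $N$, $A$ and $R$, we obtain
\[\pi(N)=\pi(Y)-\pi(A)+\pi(R)\qquad\text{on }V.\]
The right side lies in $\F K$, so $S=V$ by Lemma \ref{lem:criterion}.

\emph{The characters $\wh\zeta^i$.} Here $m_0=0$, so $V^N=V^{T_p}$ by Lemma \ref{lem:fixed}(a). Since $V^N\subseteq V^Y$, \eqref{eq:dec} shows that $\pi(N)$ is the projection of $V^Y$ onto $V^A\oplus V(p)$ along $E$. The $P$-submodule $(\pi(Y)-\pi(A))S$ of $V(p)\oplus E$ lies in $S$. By Lemma \ref{lem:zeta}, it is the sum of its intersections with $V(p)$ and $E$. Hence $\pi(N)S\subseteq S$, and Lemma \ref{lem:criterion} applies again.

\emph{The characters $\wh\tau^i$.} Here $V$ is induced from $P_1$ by a nontrivial character $\chi\colon\F_q^\times\to\F^\times$. So $V$ has a basis $(v_r)$ indexed by the points, and $K$ permutes the spaces $\F v_r$ transitively. Let $R_0$ be generated by the positive root groups of $K$, and let $T\leq D$ be the torus acting on $U$ as $\diag(xy,x,y)$. By the Bruhat decomposition, the six coordinate points represent the $R_0$-orbits on points. Thus $V^{R_0}$ is a sum of six one-dimensional $T$-modules, with characters $\chi(xy)^{\pm1}$, $\chi(x)^{\pm1}$ and $\chi(y)^{\pm1}$. The character $\chi(xy)$ of $\F v_p$ differs from the other five, because $\chi^2\neq1$.

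The coordinate projection $S\to\F v_p$ is nonzero and $R_0T$-equivariant. So $\chi(xy)$ occurs in $S^{R_0}$, and therefore $v_p\in S$. Hence $S=V$.
\end{proof}

\subsection{Descent Inside $G_2(q)$}

\begin{proposition}\label{prop:descentG2}
The module $V$ is reducible on every proper subgroup of $K$.
\end{proposition}
\begin{proof}
We use Theorem \ref{thm:lists}(b). The parabolic subgroups of $K$ lie in conjugates of $P_1$ and $P_2$, which Theorem \ref{thm:reduction} excludes. For $q=4$ we have $\mathfrak m(J_2)=336<378=d$ by \cite{Atlas}. Every other maximal subgroup has order at most $2q^3(q^2-1)(q^3+1)$, which is less than $d^2$ for $q\geq4$.
\end{proof}

\section{Restrictions of Irreducible Modules to the Parabolic Subgroup $P_3$}\label{sec:P3}

It remains to establish part (1) of Theorem \ref{thm:main}. We have $P_3=Z\rtimes GL(U)$ and $P_3'=Z\rtimes SL(U)$.

\begin{theorem}\label{thm:P3}
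If $V|_{P_3}$ is irreducible, then $V$ affords $\wh\alpha$. Conversely, $\wh\alpha$ is irreducible on $P_3'$.
\end{theorem}
\begin{proof}
If $V|_{P_3}$ is irreducible, then only one type of form occurs. By Lemma \ref{lem:basic}(a) and (c), its rank is $2$. So $V$ is a Weil module by Theorem \ref{thm:GT}, and Table \ref{tab:weil} leaves only $\wh\alpha$.

For $\wh\alpha$, the module $V$ is the sum of the one-dimensional spaces $V_\phi$ with $\phi$ of type $2^-$. The group $SL(U)$ is transitive on these forms, since rescaling the radical of $\phi$ gives isometries of every determinant. Hence $V$ is irreducible on $P_3'$.
\end{proof}

\subsection{Descent Inside $P_3$}

\begin{theorem}\label{thm:descentP3}
If $H\leq P_3$ and $\wh\alpha$ is irreducible on $H$, then $H\geq P_3'$.
\end{theorem}
\begin{proof}
Let $\overline H$ be the image of $H$ in $GL(U)$. As $H$ permutes the spaces $V_\phi$, it is transitive on the $d$ forms of type $2^-$. So $\overline H$ is transitive on their radicals, and it has even order because $d$ is even. By Theorem \ref{thm:lists}(c), $\overline H\geq SL(U)$. It therefore suffices to prove that $Z\leq H$. Suppose not.

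The forms whose characters are trivial on $H\cap Z$ make up a nonzero $SL(U)$-invariant additive group $\mathcal A$. We claim that $\mathcal A$ contains a form of rank $1$. If $\phi\in\mathcal A$ has $B_\phi\neq0$, choose $r\in U$ outside its radical, and define $g\in SL(U)$ by $g(u)=u+cB_\phi(u,r)r$. Then
\[\phi\circ g-\phi=(c^2\phi(r)+c)\,B_\phi(\cdot,r)^2,\]
and this is nonzero for some $c$, since $q>2$. The claim follows, and so $\mathcal A$ contains all forms of rank $1$. Hence $H\cap Z$ consists of tensors with zero diagonal, that is, of elements $s_{u,v}$ with $u,v\in U$.

Let $\Omega$ be the set of quadratic forms on $W$ that vanish on $U$ and have polar form $(\cdot,\cdot)$. It is an affine space over $U$, where $u$ acts by adding $(\cdot,u)^2$. The group $P_3$ acts on $\Omega$ by affine maps, whose linear parts give its action on $U$. Each $s_{u,v}$ with $u,v\in U$ fixes every form in $\Omega$. So the action of $H$ factors through $\overline H$.

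Choose $c\in\F_q\setminus\{0,1\}$. The three elements
\[\diag(c,c,c^{-2}),\qquad\diag(c,c^{-2},c),\qquad\diag(c^{-2},c,c)\]
of $SL(U)$ have no eigenvalue $1$, so each has a unique fixed point in $\Omega$. They commute, so this is the same point $Q$ for all three. Their centralizers in $SL(U)$ fix $Q$ and generate $SL(U)$. Thus $Q$ is the unique fixed point of the normal subgroup $SL(U)$ of $\overline H$, and $H$ fixes $Q$. So $H\leq O(Q)\cong O_6^+(q)$, contrary to Theorem \ref{thm:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $V|_H$ is irreducible, then by Theorem \ref{thm:reduction} a conjugate of $H$ lies in $P_3$ or in $G_2(q)$. In the first case, Theorems \ref{thm:P3} and \ref{thm:descentP3} give (1). In the second, Proposition \ref{prop:descentG2} and Theorem \ref{thm:G2} give (2). The converse is contained in Theorems \ref{thm:P3} and \ref{thm:G2}.
\end{proof}

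\end{document}
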